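\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{mainquestion}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Taut smoothings of closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-simple primitive taut curve on an orientable surface with negative Euler characteristic can be smoothed, at one double point, to a single taut curve. This answers a question of Arenas and Neumann-Coto, and extends their theorem on arcs with fixed endpoints to all primitive taut 1-manifolds. The new curve can be chosen to be primitive or the square of a primitive curve, and squares cannot always be avoided. We also extend their estimate for an arc with free endpoints to systems of arcs, and show that the bound they conjectured fails if homotopic components are allowed.
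\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be an orientable surface with $\chi(\Sigma)<0$. A \emph{1-manifold} is a finite family of essential curves and proper arcs in general position on $\Sigma$. It is \emph{taut} if no homotopy lowers its number of double points, and \emph{primitive} if none of its curves is homotopic to a proper power. A \emph{smoothing} removes one double point by cutting the two strands and reconnecting them. Of the two smoothings at a double point of a curve, exactly one is \emph{connected}, meaning that it gives a single curve.

A smoothing of a taut 1-manifold is usually not taut. Arenas and Neumann-Coto asked whether a good double point always exists.

\begin{mainquestion}[{\cite[Question 1']{ANC}}]
Can every taut 1-manifold be smoothed to a taut one without increasing the number of components?
\end{mainquestion}

Their main theorem gives a positive answer for an arc with fixed endpoints. For a closed curve they need an additional hypothesis, such as an unoriented corner which belongs to no quadrilateral or pentagon. We show that no such hypothesis is needed.

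\begin{mainthm}\label{thm:A}
Every non-simple primitive taut curve $\alpha$ on $\Sigma$ has a connected taut smoothing $\alpha'$. It can be chosen so that one of the following holds:
\begin{enumerate}
\item $\alpha'$ is primitive;
\item there are $c,d\in\pi_1\Sigma$, with $d$ primitive, such that $\alpha$ represents $cdcd^{-1}$ and $\alpha'$ represents $d^2$.
\end{enumerate}
\end{mainthm}

Primitivity of $\alpha$ is a standing assumption in \cite{ANC}, where it is shown to be necessary. Alternative (2) forces $\alpha$ to vanish in $H_1(\Sigma;\mathbb Z/2)$. It cannot be deleted from the statement: Example~\ref{ex:square} is a primitive curve all of whose connected smoothings are squares.

A single curve was the missing case of the question, so we obtain the full answer.

\begin{mainthm}\label{thm:B}
Every non-simple primitive 1-manifold which is taut with fixed endpoints has a smoothing which is taut with fixed endpoints and has no more components.
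\end{mainthm}

Write $i[\alpha]$ for the least number of double points in a homotopy class, and $\ell_g[\alpha]$ for its least length in a Riemannian metric $g$.

\begin{maincor}\label{cor:C}
Let $\Sigma$ be compact. For every primitive class of curves $[\alpha]$ with $i[\alpha]\geq1$ there is a class of curves $[\beta]$ with $i[\beta]=i[\alpha]-1$ such that $\ell_g[\beta]<\ell_g[\alpha]$ for all Riemannian metrics $g$ with convex boundary.
\end{maincor}

The second half of the main theorem of \cite{ANC} concerns free endpoints: a taut arc with $k$ double points has a connected smoothing $\alpha'$ with $i[\alpha']\geq k-2$. For $n$ arcs, the bound $k-(n+1)$ is conjectured in \cite[Section 6]{ANC}.

\begin{mainthm}\label{thm:D}
Let $\Sigma$ be compact, and let $\alpha$ be a union of $n$ arcs which is taut with free endpoints and has $k\geq1$ double points. Some smoothing $\alpha'$ is a union of $n$ arcs satisfying, with free endpoints,
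\[
i[\alpha']\geq k-(2n+1).
\]
If no two components of $\alpha$ are homotopic, one can achieve $i[\alpha']\geq k-5$. For each $n\geq2$ there is an example in which every smoothing has $i[\alpha']\leq k-(2n-2)$.
\end{mainthm}

So for $n\geq4$ the conjecture is false in general, and true for pairwise non-homotopic arcs. We do not decide it for $n=2,3$.

To prove Theorem~\ref{thm:A}, we consider families of pairwise crossing lifts of $\alpha$ of the largest possible size. They single out certain double points, called \emph{critical}, at which triangles cannot obstruct the smoothing. If one of these is not a base vertex of a trapezium, an angle argument gives alternative (1). If all of them are, then the top of each trapezium can be exchanged for its base inside a largest family. Repeating the exchange produces a trapezium whose four sides make up the whole of $\alpha$, and this gives alternative (2).

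\subsection{Related works}

The closest work is \cite{ANC}. The division of the obstructions into triangles, rhombi and trapeziums comes from there, and rests on a theorem of Hass and Scott \cite{HS}. Smoothings without monogons were found earlier by D.~Thurston \cite{Th}.

The first sentence of Theorem~\ref{thm:A} was announced in a preprint of Parlier \cite{Par}. The argument there smooths at an extremal hyperbolic angle. It excludes triangles and rhombi, but does not treat trapeziums. The later paper \cite{ANC} exhibits, in its Section 3, a curve for which the extremal angle gives a non-taut smoothing, and poses the question as open. The argument of \cite{Par} would also always yield a primitive curve, which Example~\ref{ex:square} rules out. We use the idea of an extremal angle, from \cite{Par} and \cite{ANC}, several times. In particular, the proof of Theorem~\ref{thm:D} begins as that of \cite[Theorem D]{ANC} does.

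Both papers are motivated by shortest geodesics with at least $k$ self-intersections, for which see \cite{EP,Vo}. Our largest families of lifts correspond to the top-dimensional cubes of Sageev's complex \cite{Sag}, although we do not use that language.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} sets up lines, cliques and strips. Section~\ref{sec:obstructions} deals with critical crossings which have no trapezium, and Section~\ref{sec:closed} completes the proof of Theorem~\ref{thm:A}. The other results are proved in Section~\ref{sec:consequences}, and Section~\ref{sec:further} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lines and crossings}

Until Section~\ref{sec:consequences}, $\alpha$ is an oriented non-simple primitive taut curve. We parametrise it by $\mathbb R/L\mathbb Z$ so that it passes through double points exactly at integer times. Fix a complete hyperbolic metric on the interior of $\Sigma$, with covering group $\Gamma$. A \emph{line} is a lift $\ell$ of $\alpha$ to the universal cover. It runs from a point $\ell^-$ to a point $\ell^+$ of the circle at infinity. The following facts are standard; see \cite{FHS} for the first.

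\begin{enumerate}
\item[(L1)] Lines are embedded. Distinct lines have no common end. They meet if and only if their ends are linked, and then exactly once.
\item[(L2)] Only finitely many lines cross two given lines.
\item[(L3)] Every element of $\Gamma$ fixes a point at infinity. No element exchanges two distinct lines, and only the identity preserves both.
\end{enumerate}

For (L2), note that the lines crossing $\ell$ form finitely many orbits under its stabiliser, and these accumulate only at $\ell^\pm$. A line lies \emph{on the left} of $\ell$ if it is contained in the open left half-plane of $\ell$. A line \emph{separates} two others if one lies on its left and the other on its right.

A \emph{crossing} is an ordered pair of lines $(x,y)$ such that $y$ crosses $x$ from right to left. The ends $x^+,y^+,x^-,y^-$ then occur anticlockwise. The arcs $(x^+,y^+)$ and $(x^-,y^-)$ are the \emph{front} and the \emph{back} of the crossing, and the other two arcs are its \emph{gaps}. We use the same names for the four sectors at $x\cap y$. The connected smoothing is the one which keeps the corners of the front and back sectors. Let $\theta(x,y)$ be the front angle between the geodesics with the same ends as $x$ and $y$. It takes finitely many values.

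Two symmetries will save repetition. \emph{Reflection} reverses the orientation of $\Sigma$, and exchanges left and right. \emph{Reversal} reverses the orientations of both $\Sigma$ and $\alpha$. It preserves the left side of each line, and exchanges front and back. Both replace $(x,y)$ by $(y,x)$.

\begin{theorem}[{Hass--Scott \cite[Theorem 4.2]{HS}}]\label{thm:HS}
If a primitive curve on an orientable surface is not taut, then its parameter circle contains either a closed subarc which maps to a null-homotopic loop (a monogon), or two disjoint closed subarcs whose images have the same endpoints and together form a null-homotopic loop (a bigon).
\end{theorem}

Call a sector \emph{free} if no line crosses both of its boundary rays. A line which does so has one end in each of the two adjacent sectors.

\begin{lemma}\label{lem:sectors}
Suppose that the boundaries of two free sectors with distinct vertices cross twice. Then the two sectors give opposite corners of a quadrilateral whose opposite sides lie on disjoint lines.
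\end{lemma}

\begin{proof}
Let the sectors have vertices $p,p'$, and rays on the lines $\ell_1,\ell_2$ and $n_1,n_2$. By freeness we may number these so that the rays on $\ell_i$ and $n_i$ cross at a point $u_i$, for $i=1,2$. Suppose that $n_1$ meets $\ell_2$ at $w$. By freeness, $w$ lies on none of the rays, so $p'$ lies on the side $u_1w$ of the triangle $pu_1w$. The line $n_2$ enters this triangle at $p'$. It cannot leave through $pw$, since it meets $\ell_2$ at $u_2$. So it crosses $pu_1$, contradicting freeness. In the same way $n_2$ misses $\ell_1$.
\end{proof}

\subsection{Cliques and strips}

Let $\omega\geq2$ be the largest number of pairwise crossing lines. It is finite by (L2). A \emph{clique} is a set of $\omega$ pairwise crossing lines.

Let $K$ be a clique and $\ell\in K$. A \emph{substitute} for $\ell$ in $K$ is a line $m\neq\ell$ crossing all other lines of $K$. Replacing $\ell$ by $m$ gives another clique. By maximality, $\ell$ and its substitutes are pairwise disjoint. In particular, the replacement does not change the cyclic order of the $2\omega$ ends.

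The substitutes all cross a common line, so those on the left of $\ell$ are nested. If there are any, the nearest is the \emph{left neighbour} of $\ell$ in $K$. It is the only substitute on the left which no line separates from $\ell$. If $m$ is a left neighbour of $\ell$ in some clique, we call $(\ell,m)$ a \emph{left strip}. It is \emph{two-way} if $\ell$ is on the left of $m$, and \emph{one-way} otherwise. In the two-way case $(m,\ell)$ is also a left strip, and by (L3) it lies in a different $\Gamma$-orbit. Right neighbours and right strips are defined by reflection.

The \emph{leader} of $\ell$ in $K$ is the line of $K$ whose ends immediately precede those of $\ell$ in the anticlockwise order. The \emph{trailer} is the line whose ends immediately follow them. If $m$ is a neighbour of $\ell$ in $K$, we also call these a leader and a trailer \emph{of the strip} $(\ell,m)$. The strips $(\ell,m)$ and $(m,\ell)$ have the same leaders and trailers.

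\begin{lemma}\label{lem:order}
The leaders of a line $\ell$, in all cliques, are pairwise disjoint. The left neighbours of $\ell$ have a natural linear order, and if $m<m'$ then $\ell$ meets every leader of $(\ell,m)$ strictly before every leader of $(\ell,m')$. Both statements also hold for trailers.
\end{lemma}

\begin{proof}
If two leaders crossed, one of them would have its ends between those of the other and those of $\ell$. It could then be added to the clique of the other.

Each left neighbour cuts off an interval of the arc at infinity on the left of $\ell$. These intervals are not nested, so they are linearly ordered from $\ell^-$ to $\ell^+$. Let $m<m'$, with $m$ the neighbour in $K$. The left ends of the lines of $K\setminus\{\ell\}$ lie in the interval of $m$, and the first of them belongs to the leader. They do not all lie in the interval of $m'$, since $m'$ is not the neighbour in $K$. So the first precedes that interval, which contains the left end of every leader of $(\ell,m')$. Reversal gives the statements for trailers.
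\end{proof}

We will often use the following consequence: if two leaders of $\ell$ form a strip, then no leader crosses $\ell$ between them, because it would separate them.

\section{Trapeziums and rhombi at critical crossings}\label{sec:obstructions}

A crossing $(x,y)$ is \emph{critical} if some clique containing $x$ and $y$ has no ends in the gaps. We call such a clique a \emph{witness}. Two lines of a clique form a critical crossing whenever the forward end of one is adjacent to the backward end of the other. So critical crossings exist. By the maximality of $\omega$,
\begin{equation}\label{eq:gaps}
\text{no line has an end in each gap of a critical crossing.}
\end{equation}
In particular its front and back sectors are free.

\begin{definition}
Let $(x,y)$ be a critical crossing and $p=x\cap y$.

A \emph{left trapezium} is a pair $(A,m)$, where $A\in\Gamma$ satisfies $Ay=x$, the point $Ap$ comes after $p$ on $x$, and $m$ is a line on the left of $x$ crossing $y$ and $Ax$. A \emph{right trapezium} is the reflected notion.

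A \emph{rhombus} is an element $g\in\Gamma$ such that $gx$ is on the left of $x$, $gy$ is on the right of $y$, and $(x,gy)$ and $(gx,y)$ are crossings. It is \emph{small} if the sides of the quadrilateral bounded by these four lines project to parameter intervals with disjoint interiors.
\end{definition}

\begin{lemma}\label{lem:legs}
Let $(x,y)$ be critical, and let $Ay=x$ with $Ap$ after $p$. Then $y$ and $Ax$ are disjoint.
\end{lemma}

\begin{proof}
They do not meet on the left of $x$, because the front sector at $p$ is free. If they meet on the right, the ends
\[
z_0=x^+,\quad z_1=Ax^-,\quad z_2=y^+,\quad z_3=x^-,\quad z_4=Ax^+,\quad z_5=y^-
\]
occur anticlockwise. Then $A$ sends the arcs $[z_0,z_2)$, $[z_2,z_3)$, $[z_3,z_5)$, $[z_5,z_0)$ to $[z_4,z_0)$, $[z_0,z_1)$, $[z_1,z_3)$, $[z_3,z_4)$ respectively. So it has no fixed point, contrary to (L3).
\end{proof}

A trapezium therefore bounds a quadrilateral. Its \emph{base} is $[p,Ap]$, its \emph{top} lies on $m$, and its \emph{legs} lie on $y$ and $Ax$.

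\begin{lemma}\label{lem:trap}
Let $(x,y)$ be critical, with a witness $K$ and a left trapezium $(A,m)$.
\begin{enumerate}
\item Every line crossing the base crosses the top.
\item In $K$, the line $m$ is a substitute for $x$, and $A^{-1}m$ is a substitute for $y$.
\item The left neighbours $x^*,y^*$ of $x,y$ in $K$ do not depend on $K$. They satisfy $Ay^*=x^*$, and $(A,x^*)$ is a trapezium.
\item The strip $(x,x^*)$ has $y$ as a leader and $Ax$ as a trailer. The leader of $x$ in $AK$ is a leader of this strip, and crosses $x$ after $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because the sectors at both ends of the base are free.

(2) By Lemma~\ref{lem:legs}, the anticlockwise order of the ends is $x^+,Ax^-,y^+,x^-,y^-,Ax^+$. Let $n\in K\setminus\{x,y\}$. Its end in $(x^-,y^-)$ lies in the gap $(x^-,Ax^+)$ of the critical crossing $(Ax,x)$. By \eqref{eq:gaps}, its end in $(x^+,y^+)$ avoids the other gap $(x^+,Ax^-)$. That end therefore lies in $(Ax^-,y^+)$, and $n$ crosses $m$. Reversal gives the statement about $A^{-1}m$.

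(3) A line separating $m$ from $x$ also crosses $y$ and $Ax$. So we may choose $m$ with no such line, and then apply (2).

(4) The clique $AK$ contains $x=Ay$, with left neighbour $x^*$ and trailer $Ax$. Its leader is equal to $Ax$ or crosses it. By Lemmas~\ref{lem:order} and~\ref{lem:legs}, neither $y$ nor an earlier leader does so.
\end{proof}

\begin{lemma}\label{lem:good}
If a critical crossing has no trapezium, its connected smoothing $\alpha'$ is essential and primitive. If it also has no small rhombus, then $\alpha'$ is taut.
\end{lemma}

\begin{proof}
A lift of $\alpha'$ follows lines $\ell_i$, $i\in\mathbb Z$, alternately backwards and forwards. We may take $\ell_0=y$, $\ell_1=x$ and $\ell_2=Ax$. An element $h$ representing $\alpha'$ sends $\ell_i$ to $\ell_{i+2}$. Let $I_i$ be the arc at infinity on the left of $\ell_i$ for even $i$, and on its right for odd $i$. By Lemma~\ref{lem:legs} and its reflection, $I_{i-1}$ and $I_{i+1}$ are disjoint, and each contains an end of $\ell_i$. So $h\neq1$, and the connected set $\bigcup I_i$ lies in one component of the complement of the fixed points of $h$.

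Suppose that $h=r^n$ with $n\geq2$. Identify this component with $\mathbb R$ so that $r$ adds $1/n$. Write $I_i=(a_i,b_i)$, so that $a_i<b_{i-1}<a_{i+1}<b_i$. The gaps between $\ell_i$ and $\ell_{i+1}$ are $(a_i,a_{i+1})$ and $(b_i,b_{i+1})$. We have $rI_0=(a,b)$ with $a_0<a<a_2$ and $b_0<b<b_2$. Also $rI_0\neq I_1$, since $r$ preserves left sides, so $a\neq a_1$ and $b\neq b_1$. By \eqref{eq:gaps}, the numbers $a-a_1$ and $b-b_1$ have opposite signs. If $a<a_1$, then $r\ell_0$ is the top of a trapezium based on $\ell_1$. Otherwise $r^{-1}\ell_1$ has ends in $(a_{-1},a_0)$ and $(b_0,b_1)$, and is the top of a trapezium based on $\ell_0$. Both are excluded, so $\alpha'$ is primitive.

Suppose that $\alpha'$ is not taut, and lift the monogon or bigon of Theorem~\ref{thm:HS}. It passes each of the two corners of the smoothing at most once. Up to translation and reflection, an arc which passes both consists of $[p,Ap]$ and segments of the forward ray of $y$ and the backward ray of $Ax$. So (L1) and Lemma~\ref{lem:legs} exclude a monogon, and (L1) and freeness exclude a bigon passing fewer than two corners.

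If both corners lie on one arc, the other arc lies on a line $m$ crossing these two rays. By freeness, $m$ crosses $x$ neither after $p$ nor before $Ap$. So $(A,m)$ is a trapezium.

If there is one corner on each arc, Lemma~\ref{lem:sectors} gives a quadrilateral with a front corner at $p$ and a back corner at some $gp$. Its sides point away from $p$ and towards $gp$. As $g$ preserves orientation, the side opposite $x$ lies on $gx$. So $g$ is a rhombus, and it is small because the two arcs are disjoint.
\end{proof}

\begin{lemma}\label{lem:rhombus}
Let $(x,y)$ be critical, with a small rhombus $g$. Then $(x,gy)$ and $(x,g^{-1}y)$ are critical, and one of them has a larger angle than $(x,y)$. If either has a trapezium, so does $(x,y)$.
\end{lemma}

\begin{proof}
The crossing $(x,g^{-1}y)$ is a translate of $(gx,y)$. The angle sum of a hyperbolic quadrilateral gives $2\theta(x,y)<\theta(x,gy)+\theta(gx,y)$.

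The element $g$ is hyperbolic, with attracting point in the front and repelling point in the back. On the two complementary arcs take coordinates $\lambda$ and $\rho$ in which $g$ adds $1$. Let $x^-,y^+$ have coordinates $\lambda_x,\lambda_y$, and let $x^+,y^-$ have coordinates $\rho_x,\rho_y$. Then
\[
\lambda_x+1<\lambda_y,\qquad \rho_y+1<\rho_x.
\]
In a witness $K$, let $X$ be the set of lines with ends $\lambda\leq\lambda_x$ and $\rho\geq\rho_x$. Let $Y$ be the set of those with ends $\lambda\geq\lambda_y$ and $\rho\leq\rho_y$. Any other line of $K$ is the axis of $g$ at infinity, or has both ends in one of the two arcs.

Suppose that the set $U$ of lines of $K$ with both ends in the $\lambda$-arc is non-empty. Then $K=X\cup Y\cup U$. Let $n\in U$ have the largest lower end, and hence also the largest upper end. The $\lambda$-ends of $gX$ and $Y$ lie between the ends of $gn$, and between those of each line of $U$. So $gX\cup Y\cup U\cup\{gn\}$ consists of $\omega+1$ pairwise crossing lines, a contradiction. The $\rho$-arc is treated in the same way. It follows that replacing $X$ by $g^{\pm1}X$ gives a witness for $(g^{\pm1}x,y)$.

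For the last assertion it is enough, by reflection, to treat left trapeziums.

Suppose that $(x,g^{-1}y)$ has one, with top on $m$. Let $p$ have time $s$ on $x$, and let $Ap$, with time $t$, be the next lift of the same double point. Two sides of the rhombus have parameter intervals $[s-\xi,s]$ and $[t,t+\eta]$, and smallness gives $t+\eta\leq s-\xi+L$. The point $x\cap g^{-1}y$ has times $s-\xi$ and $t+\eta$. So the base of its trapezium contains $[s-\xi,t+\eta]$. By Lemma~\ref{lem:trap}(1), $(A,m)$ is a trapezium for $(x,y)$.

Suppose that $(x,gy)$ has a left trapezium $(A',m)$, where no line separates $m$ from $x$. We claim that $m$ crosses $y$. Otherwise one of its ends has $\lambda\in(\lambda_y,\lambda_y+1)$. Since $gx$ does not separate $m$ from $x$, the other has $\rho\in(\rho_x,\rho_x+1)$. These ends lie in the two gaps of $(gx,gy)$, contrary to \eqref{eq:gaps}. Now put $A=A'g$, so that $Ay=x$ and $Ap$ comes after $p$. The line $A^{-1}m$ lies on the left of $y$, is not separated from it, and crosses $g^{-1}x$. The reversal of the claim shows that it crosses $x$. So $(A,m)$ is a trapezium for $(x,y)$.
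\end{proof}

\begin{proposition}\label{prop:primitive}
If some critical crossing has no trapezium, then $\alpha$ has a connected smoothing which is primitive and taut.
\end{proposition}

\begin{proof}
Among such crossings take one with the largest angle. It has no small rhombus, by Lemma~\ref{lem:rhombus}, so Lemma~\ref{lem:good} applies.
\end{proof}

\section{Finding a closed trapezium}\label{sec:closed}

It remains to treat the case in which
\begin{equation}\label{eq:all}
\text{every critical crossing has a trapezium.}\tag{$*$}
\end{equation}
From now on the top of a trapezium lies on the neighbour, as in Lemma~\ref{lem:trap}(3). The strips $(x,x^*)$ and $(y,y^*)$ are translates of each other, and we call the trapezium one-way or two-way accordingly.

\subsection{Closed trapeziums}

For a two-way left trapezium, write the parameter intervals of the base, legs and top as
\[
[s,t],\qquad [t,t+\xi],\qquad [s-\eta,s],\qquad [\sigma,\tau].
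\]
The top runs from $Ax$ to $y$, so the point $y\cap x^*$ has times $t+\xi$ and $\tau$.

\begin{lemma}\label{lem:apart}
The intervals $[s,t]$ and $[\sigma,\tau]$ are disjoint modulo $L$. So we may assume that $t<\sigma<\tau<s+L$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ satisfy $\gamma x^*=x$. Then $(x,\gamma x)$ is a left strip different from $(x,x^*)$. The image of the top runs along $x$ from the trailer $\gamma Ax$ to the leader $\gamma y$ of this strip. By Lemma~\ref{lem:order}, it starts after $Ax$ if $\gamma x>x^*$, and ends before $y$ if $\gamma x<x^*$.
\end{proof}

Call a two-way trapezium \emph{closed} if $\sigma=t+\xi$ and $\tau=s+L-\eta$. Then $\alpha$ consists of the base, a leg, the top and the other leg, each traversed once.

\begin{proposition}\label{prop:square}
If a critical crossing has a closed trapezium, then its connected smoothing $\alpha'$ is taut and satisfies alternative (2) of Theorem~\ref{thm:A}.
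\end{proposition}

\begin{proof}
Let $T$ be the quadrilateral. Its two top vertices project to one double point $q$, so the top projects to a loop $d$. If $f,f'$ are the legs, the base is homotopic to $fd^{-1}f'$. Hence $\alpha$ represents $cdcd^{-1}$ with $c=f'f$, and $\alpha'$ represents $d^2$.

Replace $x$ by $x^*$ in a witness. The resulting clique has no ends in the front or back of the crossing $(y,x^*)$. So no line has an end in each of these two arcs. In particular, the gap sectors at lifts of $q$ are free.

We first show that $d$ is primitive and taut. It is represented by an element $h$ with $hx^*=y$. Since $x^*$ crosses $hx^*$, both its ends lie in one component of the complement of the fixed points of $h$. If $h=r^n$ with $n\geq2$, then $rx^*$ has an end in the front and an end in the back of $(y,x^*)$, which is impossible. The only corner of $d$ bounds a gap sector at $q$, and a monogon or bigon as in Theorem~\ref{thm:HS} passes it at most once. This is excluded by (L1) and freeness.

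Next, every line through the interior of $T$ joins the top to one of the other sides. Indeed, it cannot join the base to a leg. If it joined the legs, then by freeness it would miss $x$, and by Lemma~\ref{lem:trap}(2) it would be a substitute nearer to $x$ than $x^*$.

Colour $d$ red and the rest of $\alpha$ blue. Apart from $q$ and the smoothed point, let there be $j$ red--red double points, $j'$ red--blue ones and $j''$ blue--blue ones. Then the top is crossed by $2j$ red and $j'$ blue strands, and the rest of $\partial T$ by $j'$ red and $2j''$ blue strands. Lines change colour only at lifts of $q$. At such a point inside $T$, the two rays heading for the top are both forward or both backward, since the gap sectors are free. So one starts red and the other blue, and the two changes of colour cancel. Therefore $2j=j'=2j''$.

Thus $\alpha'$ has $4j+1$ double points. This is the least possible number for the square of a primitive curve with $i[d]=j$ on an orientable surface \cite{dGS}.
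\end{proof}

\begin{example}\label{ex:square}
On a sphere, draw a curve with two double points whose complementary regions are two monogons, a bigon and a quadrilateral. Make a hole in each of the first three regions. The curve represents $a^2b^2$ on a pair of pants with boundary $a,b,ab$. It is primitive. It is also taut, since a primitive curve on a pair of pants with at most one double point is a boundary curve or a figure eight. Its two connected smoothings represent $a^2$ and $b^2$, up to orientation.
\end{example}

\subsection{Curves without triangles}

\begin{proposition}\label{prop:two}
If $\omega=2$ and \eqref{eq:all} holds, then there is a closed trapezium.
\end{proposition}

\begin{proof}
Every crossing is critical, and the lines cut each trapezium into a grid. So a complementary region with a front or back corner is a quadrilateral. Any other region has only gap corners, and therefore lies on the same side of all its edges.

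Let $(\ell,m)$ be a left strip. Let $n$ be the first line along $\ell$ which crosses $m$, and $n'$ the preceding line crossing $\ell$. The region on the left of $\ell$ between them has consecutive sides on $n',\ell,n,m$, and is not a quadrilateral. So it lies on the left of $m$, and the strip is two-way. By reflection, all strips are two-way.

Take a trapezium whose base is as long as possible, say a left one. We have $\xi=\eta=1$ and $\tau-\sigma=t-s$. The crossing at $y\cap x^*$ has a trapezium, whose base is $[t+1,\tau]$ or $[\tau,t+1+L]$ by Lemma~\ref{lem:apart}. The second interval is longer than $[s,t]$, and the first contains $[\sigma,\tau]$. Hence $\sigma=t+1$. Reversal gives $\tau=s+L-1$.
\end{proof}

\subsection{Chains of cliques}

For the rest of this section assume \eqref{eq:all} and $\omega\geq3$. List a witness of $(x,y)$ as $K=(y_1,\dots,y_\omega)$, where $y_i$ has ends $f_i,b_i$, the points
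\[
f_1=x^+,\ f_2,\ \dots,\ f_\omega=y^+,\ b_1,\ \dots,\ b_\omega
\]
being in anticlockwise order. Call $y_i$ \emph{positive} if $f_i=y_i^+$, and \emph{negative} otherwise. The \emph{middle} lines are $y_2,\dots,y_{\omega-1}$. A substitute for $y_i$ is \emph{western} if its ends lie just after $f_i$ and just before $b_i$ in this list, and \emph{eastern} if they lie just before $f_i$ and just after $b_i$. West is left for a positive line, and right for a negative one.

Suppose that $(y_1,y_\omega)$ has a two-way left trapezium and that $y_2$ is positive. Then $y_1^*$ runs from $(f_1,f_2)$ to $(f_\omega,b_1)$. So the \emph{rotation}
\[
K'=(y_2,\dots,y_\omega,y_1^*)
\]
is a witness for $(y_2,y_1^*)$. The left neighbour of $y_1^*$ in $K'$ is $y_1$, so a left trapezium at this new crossing is again two-way. The positions of the ends also show:
\begin{enumerate}
\item[(R)] For $3\leq i\leq\omega-1$, the line $y_i$ has the same substitutes in $K$ and $K'$. An eastern substitute for $y_2$ in $K'$, or a western one for $y_\omega$, is also a substitute in $K$.
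\end{enumerate}

A \emph{left chain of length $r$} is a sequence of $r$ witnesses consisting of positive lines, each the rotation of the previous one, whose crossings all have two-way left trapeziums. We write them as $(y_j,\dots,y_{j+\omega-1})$ for $1\leq j\leq r$, where the first and last lines have left neighbours $y_{j+\omega}$ and $y_{j-1}$. Reversal reads a left chain backwards. \emph{Right chains} are defined in the same way from right neighbours and right trapeziums, and reflection exchanges the two kinds.

\begin{lemma}\label{lem:opposite}
Let $(x,y)$ have a two-way left trapezium. Then $(x^*,y^*)$ is not a critical crossing with a left trapezium and with left neighbours $x,y$.
\end{lemma}

\begin{proof}
Otherwise both trapeziums have the same element $A$, since it is determined by $Ay=x$ and $Ay^*=x^*$. The line $x$ meets $y^*,y,Ax,Ax^*$ in this order, and consecutive ones are disjoint. So $x^*$ meets them in the opposite order. But a left trapezium for $(x^*,y^*)$ requires $x^*$ to meet $Ax^*$ after $y^*$.
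\end{proof}

\begin{lemma}\label{lem:chain}
Consider a left chain of length $\omega$. If $\omega$ is even, there is a closed trapezium. If $\omega$ is odd, then $y_0=y_{2\omega}$, and there are no chains of length $\omega+1$.
\end{lemma}

\begin{proof}
Put $P_j=(y_j,y_{j+\omega})$ and $\bar P_j=(y_{j+\omega},y_j)$. These strips are in different orbits, while $P_j$ is in the orbit of $\bar P_{j-1}$ by Lemma~\ref{lem:trap}(3). So the two left strips $\bar P_0$ and $P_\omega$ of $y_\omega$ are in the same orbit exactly when $\omega$ is odd. They have leaders $y_{\omega-1}$ and $y_{2\omega-1}$ respectively. These form the strip $P_{\omega-1}$, so they are consecutive leaders of $y_\omega$, in this order. By Lemma~\ref{lem:order}, the left neighbours $y_0$ and $y_{2\omega}$ of $y_\omega$ are equal or consecutive.

Let $\omega$ be odd. If they were consecutive, the element taking $\bar P_0$ to $P_\omega$ would generate a group acting transitively on the left neighbours of $y_\omega$. There would then be only one orbit of left strips, which is false. So $y_0=y_{2\omega}$. In a chain of length $\omega+1$ we would also have $y_1=y_{2\omega+1}$, and its first and last crossings would contradict Lemma~\ref{lem:opposite}.

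Let $\omega$ be even, and take $(x,y)=(y_\omega,y_{2\omega-1})$. Then $y$ is the first leader of $(x,x^*)=P_\omega$, and $y^*=y_{\omega-1}$ is the last leader of $\bar P_0$. Some $\gamma\in\Gamma$ takes $(x^*,x)$ to $\bar P_0$. As $y$ is the last leader of $(x^*,x)$, we get $\gamma x^*=x$ and $\gamma y=y^*$. Comparing times gives
\[
\tau\equiv s-\eta,\qquad t+\xi\equiv\sigma\pmod L .
\]
We have $\xi<L$. Otherwise a translate of $x$ along $y$ would cross $y$ between $x$ and $x^*$, and would separate them, since all three are trailers of $y$. By reversal $\eta<L$. Lemma~\ref{lem:apart} now shows that the trapezium is closed.
\end{proof}

It remains to construct a long chain. Call a witness \emph{westmost} if no middle line has a western substitute. By (L2), any witness becomes westmost after finitely many replacements of middle lines by western substitutes.

\begin{lemma}\label{lem:west}
The middle lines of a westmost witness all have the same sign. If they are positive and the crossing has a two-way right trapezium, then the witness is the central term of a right chain of length $2\omega-3$.
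\end{lemma}

\begin{proof}
Consecutive middle lines of opposite signs form a critical crossing. By \eqref{eq:all} and Lemma~\ref{lem:trap}, both have substitutes on the left or both have substitutes on the right. One of these is western.

For the second statement we reflect, so that the trapezium is a left one and no middle line has an eastern substitute. Rotate $\omega-2$ times. After each rotation, the first line has no eastern substitute, by (R). So the trapezium given by \eqref{eq:all} is a left one, and we can continue. By reversal, we can also go $\omega-2$ steps backwards.
\end{proof}

Call a critical crossing $(x,y)$ \emph{initial} if it has a two-way left trapezium and $y$ is the first leader of $(x,x^*)$. Since $y^*$ is the leader of $x$ immediately before $y$, the last condition is equivalent to $x^*\cap y^*=\emptyset$.

\begin{lemma}\label{lem:initial}
After a reflection if necessary, there is an initial crossing.
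\end{lemma}

\begin{proof}
Let $(x,y)$ be a critical crossing with the largest angle $\theta$. We may assume that it has a left trapezium. The top angles $\beta_1,\beta_2$ of the corresponding geodesic quadrilateral satisfy
\[
2\theta+\beta_1+\beta_2<2\pi.
\]
If the trapezium were one-way, $(x^*,y)$ and $(x,y^*)$ would be critical, with angles $\pi-\beta_1$ and $\pi-\beta_2$. One of these exceeds $\theta$, so it is two-way. If $x^*$ crossed $y^*$, then $(x^*,y^*)$ would be critical, with some angle $\theta^*$. The quadrilateral bounded by $x,y,x^*,y^*$ has exterior angles $\theta,\beta_1,\theta^*,\beta_2$, whose sum exceeds $2\pi$. This would give $\theta^*>\theta$.
\end{proof}

\begin{proposition}\label{prop:long}
There is a left or right chain of length $\omega+1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:initial} we may assume that initial crossings exist.

\smallskip
\emph{Case 1: for every witness of an initial crossing with $y_2$ positive, the crossing $(y_2,y_1^*)$ has a left trapezium.}

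Take a westmost witness $K$ of an initial crossing. Suppose that its middle lines are negative. Then $(y_2,y_1)$ is critical, and $y_2$ has no substitute on its right. So this crossing has a left trapezium, which is two-way because $(y_1,y_1^*)$ is. Replace $y_2$ in $K$ by its left neighbour $y_2^*$, which is positive. By hypothesis $(y_2^*,y_1^*)$ has a left trapezium, contrary to Lemma~\ref{lem:opposite}.

So $K$ consists of positive lines, and the crossing of its rotation $K'$ has a two-way left trapezium. The left neighbour of $y_2$ in $K'$ misses $y_1$, since otherwise it would be a western substitute in $K$. So the new crossing is initial. Also $K'$ is westmost, by (R) and because a western substitute for $y_\omega$ in $K'$ would be an earlier leader of $(y_1,y_1^*)$. We can therefore rotate indefinitely.

\smallskip
\emph{Case 2: some witness $K$ of an initial crossing has $y_2$ positive, and $(y_2,y_1^*)$ has no left trapezium.}

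This crossing has a right trapezium. If it is one-way, replace $y_2$ by its right neighbour $z$ in $K'$. The line $z$ is positive, and by (R) it is a substitute in $K$. The left strip $(z,y_2)$ is one-way and $(y_1^*,y_1)$ is two-way, so $(z,y_1^*)$ again has no left trapezium. By (L2) this process stops. So we may assume that $(y_2,y_1^*)$ has a two-way right trapezium.

Now move the middle lines of $K'$ west until it is westmost. All the middle lines which arise have one end in $(f_2,b_1)$ and the other in $(b_2,b_\omega]$, so they cross $y_1$. Hence $y_\omega$ is never moved, since its replacement would be an earlier leader of $(y_1,y_1^*)$. As $y_\omega$ is positive, Lemma~\ref{lem:west} gives a right chain of length $2\omega-3$. This suffices when $\omega\geq4$.

Let $\omega=3$. Write $y_4=y_1^*$, and denote right neighbours by primes. The chain is
\[
(y_4',y_2,y_3),\qquad (y_2,y_3,y_4),\qquad (y_3,y_4,y_2').
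\]
By the reflection of Lemma~\ref{lem:chain}, $y_3$ has the same right neighbour $y_3'$ in the first and third cliques. The next clique $C=(y_4,y_2',y_3')$ is a witness for $(y_4,y_3')$. If this crossing has a right trapezium, we have a chain of length $4$. Suppose instead that it has a left trapezium, with $Ay_3'=y_4$.

Along $y_4$, the leader immediately before $y_3$ is $y_3'$. Along $y_3'$, the leader immediately before $y_2'$ is $y_2$, which is the leader in the clique $\{y_3',y_4',y_2\}$. The strip $(y_4,y_1)$ has $y_3$ as its last leader, since $(y_1,y_3)$ is initial, and it has an earlier leader by Lemma~\ref{lem:trap}(4). By Lemma~\ref{lem:order}, the left neighbour of $y_4$ in $C$ must therefore be $y_1$.

Lemma~\ref{lem:trap}(4), applied to $C$, now says that $Ay_2'$ is a leader of $(y_4,y_1)$ which comes after $y_3'$. So $Ay_2'=y_3$. Passing to the preceding leaders gives $Ay_2=y_3'$. Since $y_2$ crosses $y_4$, it follows that $y_3'$ crosses $Ay_4$. This contradicts Lemma~\ref{lem:legs}.
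\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If \eqref{eq:all} fails, apply Proposition~\ref{prop:primitive}. If it holds, there is a closed trapezium. For $\omega=2$ this is Proposition~\ref{prop:two}, and for $\omega\geq3$ it follows from Proposition~\ref{prop:long} and Lemma~\ref{lem:chain}. Now apply Proposition~\ref{prop:square}.
\end{proof}

\section{1-manifolds, lengths and free endpoints}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If two distinct components meet, \cite[Theorem D]{ANC} gives a taut smoothing. The smoothing constructed there is at a point of two distinct components, so it does not increase their number. If the components are pairwise disjoint, smooth a non-simple one. Use Theorem~\ref{thm:A} if it is a curve, and the fixed-endpoint case of \cite[Theorem A]{ANC} if it is an arc.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
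Let $[\beta]$ be the class of the smoothing in Theorem~\ref{thm:A}. A shortest $g$-geodesic in $[\alpha]$ is self-transverse, and becomes taut when any multiple points are perturbed \cite{FHS}. Homotopic primitive taut curves have the same homotopy classes of smoothings \cite[Section 2.2]{ANC}. So cutting and reconnecting two strands of the geodesic gives a curve in $[\beta]$ of the same length. It has corners, and can be shortened.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If the components are pairwise disjoint, the bound $k-2$ of \cite[Theorem A]{ANC} applies. So assume that two of them meet. Give the interior of $\Sigma$ a hyperbolic metric of finite area. Each boundary line of the universal cover then corresponds to a point at infinity. Two lifts of components of $\alpha$ cross, exactly once, if and only if their four ends are distinct and linked. Call two lifts \emph{parallel} if they have the same ends. Distinct lifts of one component are never parallel.

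Among all corners between distinct components, take one with the largest hyperbolic angle. Let it be formed by lifts $x,y$ of components $a,b$. Smooth so as to keep this corner and its opposite. The lifts of the two new arcs are the translates of the boundaries $V,W$ of these two sectors.

An angle increases when the two adjacent arcs at infinity shrink. So both sectors are free, since a lift crossing both rays would form a larger corner with each of $x$ and $y$. For the same reason:
\begin{enumerate}
\item[($\dagger$)] A lift $z\neq x$ which shares the end of the $x$-ray of $V$ and meets its $y$-ray is a lift of $b$, or is parallel to $x$. The same holds for $W$, and with $(x,a)$ and $(y,b)$ exchanged.
\end{enumerate}

No two lifts of $\alpha'$ cross twice. By freeness, both would have to be translates of $V$ or $W$. The proof of Lemma~\ref{lem:sectors} then gives a quadrilateral. Since $\Sigma$ is orientable, its sides lie alternately over $a$ and $b$. One of its other two vertices has an exterior angle larger than the chosen angle, a contradiction.

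Hence every double point of $\alpha'$ comes from a pair of lifts which either have linked ends or share an end. Pairs of the first kind persist under homotopy. We count the orbits of pairs of the second kind.

Suppose that one lift of the pair lies over a third component. By ($\dagger$), up to translation it is parallel to $x$ or $y$, and the other lift is $V$ or $W$. This accounts for at most $2(n-2)$ double points, and for none if the components are pairwise non-homotopic.

Otherwise both lifts have a corner. Order each boundary line so that lifts starting along $a$ turn towards later points, and those starting along $b$ turn towards earlier points. Let our pair start along lifts $z<z'$ of $\alpha$. If $z'$ lay over $a$, its lift would turn away from $z$. The other lift would have to turn towards $z'$ and reach it, so $z$ would also lie over $a$, contrary to ($\dagger$). So $z'$ lies over $b$, and similarly $z$ lies over $a$.

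Every lift of $a$ or $b$ starting between $z$ and $z'$ is met by one of the pair. By ($\dagger$), those reached from $z$ lie over $b$, and those reached from $z'$ lie over $a$. So the endpoints of $a\cup b$ from $z$ to $z'$ spell a word $ab^ia^jb$ with $i,j\geq0$. An occurrence of such a word is determined by its last endpoint if $j=0$, and by its first endpoint otherwise. Each of $a,b$ has two endpoints, so there are at most $4$ orbits of such pairs. As $\alpha'$ has $k-1$ double points, both lower bounds follow.

For the example, let $\Sigma$ be a pair of pants. In the upper half-plane, place one cusp at $\infty$ with stabiliser $z\mapsto z+1$, and let the integers and half-integers lie over the other two. For $s,t\in\frac12\mathbb Z$, the geodesic $[s,t]$ projects to an arc. These geodesics lie on or above the geodesics $[\frac j2,\frac{j+1}2]$. The open region above the latter embeds in $\Sigma$ modulo $z\mapsto z+1$, so crossings correspond to strictly interlaced integer translates.

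Let $\alpha$ consist of $n$ parallel copies of $[0,\frac32]$, so that $k=n^2$. A smoothing between two copies replaces them by $[0,\frac52]$ and $[1,\frac32]$, or by $[0,1]$ and $[\frac32,\frac52]$. In both cases
\[
i[\alpha']=(n-2)^2+2(n-2)+2=k-(2n-2).
\]
A smoothing within one copy replaces it by $[0,\frac12]$ and possibly a peripheral curve. Then $i[\alpha']=(n-1)^2$, which is smaller still.
\end{proof}

\section{Further directions}\label{sec:further}

A curve with a closed trapezium may still have a primitive taut smoothing at another double point. Theorem~\ref{thm:A} gives only a necessary condition for this to fail.

\begin{question}
Which primitive curves have no connected smoothing that is both taut and primitive? Does each of them lie in an embedded pair of pants?
\end{question}

In Theorem~\ref{thm:D} the coefficient of $n$ is optimal, but we do not know the best additive constants.

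\begin{question}
For pairwise non-homotopic arcs, can $k-5$ be replaced by the bound $k-2$ which holds for one arc?
\end{question}

Our arguments depend throughout on a consistent choice of left and right. They do not address the question in \cite[Section 6]{ANC} about non-orientable surfaces.

\end{document}
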